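\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ot}{\otimes}

\title{Poincar\'e Invariant Quantum Field Theories With Arbitrary Twisted Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srivastava and Vaidya obtained Poincar\'e invariant fields with twisted statistics by dressing ordinary fields with internal charges. We prove a nonperturbative converse, valid for every exchange matrix. Suppose that finitely many Wightman fields, with a finite dimensional vacuum space, are exchanged at spacelike separation by a constant matrix $R$. No unitarity, Yang--Baxter equation or internal symmetry is assumed. We construct a Bose--Fermi theory with a compact internal symmetry group, from which the given fields arise by replacing the Clebsch--Gordan coefficients by other constant matrices. In each charge sector the two theories have the same masses, spins and $S$-matrix. This extends Araki's theorem on anomalous commutation relations from signs to arbitrary matrices. For twists by phases we allow any number of vacua and compute the degeneracy forced by spontaneous symmetry breaking.
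\end{abstract}

Statistics can be twisted without deforming spacetime. Srivastava and Vaidya \cite{sv} multiplied the fields of an $SU(N)$ multiplet by exponentials of the Cartan charges. The resulting fields are Poincar\'e covariant, but commute at spacelike separation only up to phases. Their $SU(N)$ invariant quartic interaction was shown to be causal and to have the untwisted $S$-matrix. That work left open more general twists and spontaneous symmetry breaking, and it suggested that a suitable generalization might circumvent the Coleman--Mandula theorem \cite{cm}.

Here we start from the statistics and derive the symmetry. Besides the usual axioms, we assume only that
\begin{equation}
\psi_i(x)\psi_j(y)=\sum_{k,l}R^{kl}_{ij}\,\psi_k(y)\psi_l(x),\qquad (x-y)^2<0, \label{R}
\end{equation}
for some constant matrix $R$, which is allowed to mix Lorentz and internal indices. Our main result, Theorem 2, says that every such theory with a finite dimensional vacuum space is a dressed Bose--Fermi theory. The untwisted fields and their symmetry group, which may be nonabelian, are constructed in the proof.

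The closest earlier result is Araki's theorem \cite{araki,sw}. It treats Wightman fields with a unique vacuum in which each pair of fields commutes or anticommutes, and removes the abnormal signs by a Klein transformation. For diagonal phases the algebraic form of this transformation is due to Scheunert \cite{scheunert}. Green's parafields were reduced to ordinary fields in \cite{dhr}. Doplicher and Roberts \cite{dr90} constructed Bose--Fermi fields from a net of bounded local observables, assuming Haag duality and finite statistics. In our setting no observables are given, and finite statistics has to be proved. We do use their abstract duality theorem \cite{dr89}.

Matrix exchange relations go back to \cite{frohlich,frs}, and their Fock representations were studied in \cite{lm}. For fields on twisted Fock spaces, Correa da Silva and Lechner \cite{cl} related crossing symmetry and the Yang--Baxter equation to a separating vacuum. We assume neither a Fock space nor a separating vacuum. Wang and Hazzard \cite{wh1,wh2} have proposed $R$-matrix paraparticles, and describe their relativistic field theory as still missing \cite{wh2}. Theorem 2 gives the structure of any such theory that obeys the axioms below. It says nothing about their lattice models or about systems with defects.

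The paper is organized as follows. Section 1 fixes the axioms and recalls the untwisted case. Section 2 treats the twists of \cite{sv} in phases with broken symmetry. Section 3 proves the main theorem and derives the $S$-matrix. Section 4 identifies the causal observables.

\section{Brief Review of the Axioms and the Untwisted Case}

We work in four dimensional Minkowski space with the following assumptions.

\begin{itemize}
\item[(W1)] The Hilbert space $\HH$ carries a continuous unitary positive energy representation $U(a,A)$ of the Poincar\'e group, $A\in SL(2,\mathbb C)$. The translation invariant vectors are Poincar\'e invariant. They form the vacuum space $\HH_0\neq0$, with projection $P_0$.
\item[(W2)] The field labels form a finite dimensional space $V$, with a conjugation $v\mapsto v^*$ and a representation $S$ of $SL(2,\mathbb C)$ commuting with it. The fields $\psi(v,x)$ are linear in $v$. They are tempered operator valued distributions on a common invariant domain containing $\HH_0$, and $\HH_0$ is cyclic for them. They satisfy $\psi(v,x)^\dagger=\psi(v^*,x)$ and $U(a,A)\psi(v,x)U(a,A)^\dagger=\psi(S(A)v,Ax+a)$.
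\item[(W3)] Relation (\ref{R}) holds for some linear map $R$ on $V\ot V$.
\item[(W4)] The operators $P_0OP_0$, with $O$ a polynomial in the fields, act irreducibly on $\HH_0$.
\end{itemize}
Condition (W4) is automatic for a unique vacuum. If $\dim\HH_0<\infty$, any theory obeying (W1)--(W3) is a finite direct sum of theories obeying (W4).

For $t\in V^{\ot n}$ and $F=f_1\ot\cdots\ot f_n$ we write $\psi(t,F)$ for the corresponding product of $n$ smeared fields. Test functions have compact support, except in the discussion of scattering. The vectors $\psi(t,F)\HH_0$ span a dense domain $D$, on which all operator identities and weak limits are understood. On tensors and test functions, $*$ conjugates the factors and reverses their order. We write $F_A$ for the Lorentz transform of $F$, and $F^\ell$ for its translate by $\ell$ in a fixed spacelike direction.

We need two standard facts, neither of which uses locality.
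\begin{itemize}
\item[(C)] Translations by $\ell$ in any spacelike direction converge weakly to $P_0$ as $\ell\to\infty$. Indeed, by Lorentz invariance each spatial momentum component has absolutely continuous spectrum on $\HH_0^\perp$ \cite{maison}.
\item[(RS)] If a finite sum $\sum\psi(t,x_1,\dots,x_n)\Omega'$, with $\Omega'\in\HH_0$, vanishes on a nonempty open set, then it vanishes everywhere. The same holds for its scalar products with any vector. This is the Reeh--Schlieder argument \cite{sw}.
\end{itemize}

\subsection*{Reduced Matrix Elements}

Consider ordinary Bose and Fermi fields $\phi(e,x)$, $e\in E$, on a Hilbert space $\KK$ with unique vacuum $\Omega_\KK$. Let a compact group $G$ act unitarily on $E$ as an unbroken symmetry commuting with the Poincar\'e group. If $E_\rho$ are its irreducible representations, the Wigner--Eckart theorem gives
\begin{equation}
\KK=\bigoplus_\rho\KK_\rho\ot E_\rho,\quad
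U_\KK=\bigoplus_\rho U_\rho\ot1,\quad
\phi(e,x)=\sum_{\rho',\rho,\alpha}\phi^\alpha_{\rho'\rho}(x)\ot C^\alpha_{\rho'\rho}(e). \label{WE}
\end{equation}
The Clebsch--Gordan matrices $C^\alpha_{\rho'\rho}(e):E_\rho\to E_{\rho'}$ come from a basis of $\Hom_G(E\ot E_\rho,E_{\rho'})$. The operators $\phi^\alpha_{\rho'\rho}(x)$ map $\KK_\rho$ to $\KK_{\rho'}$ and contain all the dynamics. The dressing of \cite{sv} keeps them and multiplies the entries of $C^\alpha_{\rho'\rho}$ by phases.

\section{Antisymmetric Twists With Broken Symmetry}

We first take $N$ complex scalars $\psi_r$ and allow $\HH_0$ to have any dimension. Assign to $\psi_r$ the $r$th basis vector $\mu_r$ of $\Lambda=\mathbb Z^N$ as its charge, and to $\psi_r^\dagger$ the charge $-\mu_r$. These charges need not be conserved. Suppose that spacelike separated monomials of charges $\mu,\nu$ obey
\begin{equation}
O\,O'=e^{i\mu\wedge\nu}\,O'O, \label{phase}
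\end{equation}
where $\wedge$ is a real antisymmetric form. Both kinds of twisted bosons in \cite{sv} satisfy this relation. Put $[O]=P_0OP_0$. Let $\Lambda_0$ be the set of charges of monomials with $[O]\ne0$, that is, the broken charges, and let
\[
\Lambda_1=\{\mu\in\Lambda_0:\ e^{i\mu\wedge\nu}=1\text{ for all }\nu\in\Lambda_0\}.
\]

\medskip\noindent\textbf{Theorem 1.} \emph{The set $\Lambda_0$ is a group, and}
\begin{equation}
(\dim\HH_0)^2=[\Lambda_0:\Lambda_1], \label{deg}
\end{equation}
\emph{where both sides may be infinite. There is a Bose theory $\phi_r$ on a space $\KK$, with unique vacuum and conserved charge $Q\in\Lambda/\Lambda_0$, such that $\HH\cong\KK\ot\HH_0$ and $\psi_r(x)=\phi_r(x)\kappa_r(Q)$. Here each $\kappa_r(Q)$ is a unitary on $\HH_0$. Conversely, every Bose theory of $N$ complex scalars with unique vacuum can be twisted in this way by every form $\wedge$.}
\medskip

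The operators $[O]$ are everywhere defined on $\HH_0$ together with their adjoints, so they are bounded. By (C), $[O\,O'^{\,\ell}]\to[O][O']$ weakly, and (\ref{phase}) gives
\[
[O][O']=e^{i\mu\wedge\nu}[O'][O].
\]
This is the twisted form of an argument of Borchers \cite{borchers}.

If $O,O'$ have the same charge, then $[O]^\dagger[O']$ and $[O'][O]^\dagger$ commute with every $[O'']$. They are therefore scalars, by (W4). Hence all $[O]$ of a given charge $\mu\in\Lambda_0$ are multiples of one unitary $u_\mu$. The limit above shows that $\Lambda_0$ is a group and that $u_\mu u_\nu$ is proportional to $u_{\mu+\nu}$. Since $\Lambda_0$ is free abelian, the phases can be chosen so that
\begin{equation}
u_\mu u_\nu=e^{\frac i2\mu\wedge\nu}u_{\mu+\nu}. \label{torus}
\end{equation}

The $u_\mu$ with $\mu\in\Lambda_1$ are scalars. Representatives of different cosets of $\Lambda_1$ are linearly independent, because they transform with different characters under conjugation by the $u_\nu$. So the $u_\mu$ span an irreducible $*$-algebra of dimension $[\Lambda_0:\Lambda_1]$. Such an algebra is finite dimensional exactly when $\HH_0$ is, and it then equals $\End\HH_0$. This proves (\ref{deg}).

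\subsection*{Dressing Transformations}

Induce the projective representation $u$ from $\Lambda_0$ to $\Lambda$. We get unitaries $\hat u_\mu$ obeying (\ref{torus}) on $\bigoplus_{Q\in\Lambda/\Lambda_0}N_Q$, with $\hat u_\mu N_Q=N_{Q+\mu}$. Moreover $N_0=\HH_0$, and $\hat u_\mu=u_\mu$ on $N_0$ for $\mu\in\Lambda_0$. For a monomial $O$, let $\hat u_O$ be the ordered product of the $\hat u_{\pm\mu_r}$ belonging to its factors. In the spirit of \cite{scheunert}, define a number $W(O)$ by
\[
[O]=W(O)\,\hat u_O|_{N_0},
\]
with $W(O)=0$ if the charge of $O$ is not in $\Lambda_0$.

The exchange phases of $O$ and $\hat u_O$ are equal, so $W$ satisfies Bose locality. It inherits temperedness, covariance, the spectrum condition and clustering from $[O]$. For positivity, it suffices to take monomials $O_i$ whose charges lie in one class $Q$. Choose a unit vector $n\in N_Q$ and put $\Omega_i=\hat u_{O_i}^\dagger n\in\HH_0$. Then
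\[
W(O_i^\dagger O_j)=\langle O_i\Omega_i,O_j\Omega_j\rangle,
\]
which is a positive matrix.

Wightman's reconstruction theorem \cite{sw} now gives Bose fields $\phi_r$ on $\KK=\bigoplus_Q\KK_Q$. By the definition of $W$, the map $O(\psi)\Omega'\mapsto O(\phi)\Omega_\KK\ot\hat u_O\Omega'$ is a unitary from $\HH$ onto $\bigoplus_Q\KK_Q\ot N_Q$. It carries $\psi_r$ to $\phi_r\ot\hat u_{\mu_r}$. Identifying each $N_Q$ with $\HH_0$ gives the stated dressing.

For the converse, let $\Lambda_0$ be the group of charges of the nonvanishing Wightman functions of $\phi$. Take any irreducible representation of (\ref{torus}) and put $\psi_r=\phi_r\ot\hat u_{\mu_r}$. These fields obey (W1)--(W4) and (\ref{phase}), which completes the proof.

As an example, the antisymmetric twist of an $SU(3)$ triplet has $\mu_1\wedge\mu_2=\mu_2\wedge\mu_3=\mu_3\wedge\mu_1=\vartheta$, since the three weights add up to zero. If $\Lambda_0=\mathbb Z\mu_1$, the twisted vacuum is unique. If both $\phi_1$ and $\phi_2$ condense, then $\dim\HH_0$ is the order of $e^{i\vartheta}$, which is infinite for irrational $\vartheta/2\pi$. Massless free fields shifted by constants realize both cases. Thus condensates related by an $SU(3)$ rotation can have different degeneracies after twisting.

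\section{Generic Twists}

We now drop every restriction on $R$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (W1)--(W4) and $\dim\HH_0<\infty$. Then there is a Bose--Fermi Wightman theory $\phi$ with unique vacuum, finitely many fields and an unbroken compact internal symmetry group $G$, with the following property. In the notation of (\ref{WE}),}
\begin{equation}
\HH\cong\bigoplus_\rho\KK_\rho\ot N_\rho,\quad
U=\bigoplus_\rho U_\rho\ot1,\quad
\psi(v,x)=\sum_{\rho',\rho,\alpha}\phi^\alpha_{\rho'\rho}(x)\ot\Gamma^\alpha_{\rho'\rho}(v). \label{main}
\end{equation}
\emph{The $N_\rho$ are nonzero finite dimensional Hilbert spaces, with $N_1\cong\HH_0$ for the trivial representation. The $\Gamma^\alpha_{\rho'\rho}(v):N_\rho\to N_{\rho'}$ are constant matrices.}
\medskip

The idea is to regard the Wightman functions as morphisms in a symmetric tensor category, and to identify that category with the representations of a group. The main difficulty is to show that the category has conjugates. This is done in Section 3.3.

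\subsection{Operators at Infinity}

Twisted fields do not become scalars at spacelike infinity, even when the vacuum is unique. We first separate off their limits. For spacelike separated $F,F'$, repeated use of (\ref{R}) gives
\[
\psi(t,F)\psi(s,F')=\sum\psi(s',F')\psi(t',F),
\]
where $t\ot s\mapsto\sum s'\ot t'$ is a product of $R$-matrices. By (C), $\psi(t,F^\ell)$ has a weak limit $Z(t,F)$, given for $\Omega'\in\HH_0$ by
\begin{equation}
Z(t,F)\,\psi(s,F')\Omega'=\sum\psi(s',F')P_0\psi(t',F)\Omega'. \label{Z}
\end{equation}
The limit does not depend on the direction. It maps $D$ to $D$, commutes with translations, and satisfies $Z(t,F)^\dagger=Z(t^*,F^*)$. For all $F,F'$ we also have
\begin{equation}
Z(t,F)\psi(s,F')=\sum\psi(s',F')Z(t',F). \label{Zpsi}
\end{equation}

Let $\ZZ$ be the unital $*$-algebra generated by these operators. For fixed $F'$, the span of the vectors $\psi(s,F')\Omega'$ is finite dimensional, and by (\ref{Z}) it is invariant under $\ZZ$. Hence $D$ is an orthogonal algebraic direct sum
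\[
D=\bigoplus_{\sigma\in I}D_\sigma\ot M_\sigma ,
\]
where the $M_\sigma$ are inequivalent finite dimensional irreducible $*$-representations of $\ZZ$.

Lorentz transformations normalize $\ZZ$, so they permute these summands. By continuity and connectedness they fix each summand. The induced homomorphism from $SL(2,\mathbb C)$ to the projective unitary group of $M_\sigma$ is continuous, and hence trivial. Therefore $U$ commutes with $\ZZ$ and acts on the spaces $D_\sigma$ alone. By (W4), $\HH_0=\Omega\ot M_o$ for one label $o\in I$. The unit vector $\Omega\in D_o$ spans the translation invariant vectors in the completion $L$ of $\bigoplus_\sigma D_\sigma$.

\subsection{Reduced Fields}

Let $X_{\tau\sigma}$ be the finite dimensional space spanned by the operator valued distributions
\[
\chi(f)=(1\ot\langle m'|)\,\psi(v,f)\,(1\ot|m\rangle):D_\sigma\to D_\tau,
\qquad m\in M_\sigma,\ m'\in M_\tau .
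\]
We call these reduced fields. They play the role of the exchange fields of \cite{frs}. Taking adjoints gives a conjugation $*:X_{\tau\sigma}\to X_{\sigma\tau}$. Lorentz transformations act on each $X_{\tau\sigma}$ by a representation commuting with $*$, again denoted by $S$.

For fixed $\sigma$, only finitely many $X_{\tau\sigma}$ are nonzero. To see this, let the free algebra on the symbols $(t,F)$ act on $V\ot M_\sigma$ by $v\ot m\mapsto\sum v'\ot Z(t',F)m$. By (\ref{Zpsi}), the map $v\ot m\mapsto\psi(v,f)(\eta\ot m)$ is a module map for every $f$ and every $\eta\in D_\sigma$. So $X_{\tau\sigma}\ne0$ only if $M_\tau$ is a composition factor of $V\ot M_\sigma$.

Tensor products of spaces with two labels are defined by $(X\ot X')_{\tau\sigma}=\bigoplus_\kappa X_{\tau\kappa}\ot X'_{\kappa\sigma}$. We write $X^n$ for the $n$th power, with $X^0_{\tau\sigma}=\delta_{\tau\sigma}\mathbb C$, and call its factors legs. An element $\xi\in X^n_{\tau\sigma}$ is said to start at $\sigma$. It defines a sum of products of reduced fields $\xi(F):D_\sigma\to D_\tau$.

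For any such $\xi$ and any linear map $J:M_\sigma\to M_\tau$, there is a finite sum with
\begin{equation}
\xi(F)\ot J=\sum\psi(t,F)\,z\quad\text{on }D_\sigma\ot M_\sigma, \label{lift}
\end{equation}
where $t\in V^{\ot n}$ and $z\in\ZZ$ do not depend on $F$. Indeed, by the density theorem, $\ZZ$ realizes arbitrary matrices on any finite set of the $M_\kappa$. For $n=1$ the left side is therefore a sum of terms $z'\psi(v,f)z$. We multiply such expressions and use (\ref{Zpsi}) to move all elements of $\ZZ$ to the right. Conversely, every matrix entry of $\psi(t,F)z$ has the form $\xi(F)$ with $\xi$ independent of $F$. These two observations give the following properties.

\begin{itemize}
\item[(a)] For each $\xi\in X^2_{\tau\sigma}$ there is $\xi'\in X^2_{\tau\sigma}$ with $\xi(f\ot g)=\xi'(g\ot f)$ for all spacelike separated $f,g$.
\item[(b)] The operators $\xi(F^\ell)$ converge weakly to a \emph{scalar} $w_F(\xi)$, which is zero unless $\tau=\sigma$. This holds because the limit of (\ref{lift}) lies in $\ZZ$. For $\tau=\sigma=o$ we have $w_F(\xi)=\langle\Omega,\xi(F)\Omega\rangle$.
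\item[(c)] For fixed $n$, the maps $w_F:X^n\to X^0$ span a finite dimensional space. Indeed, by (\ref{Z}) they depend linearly on the map $t\mapsto P_0\psi(t,F)P_0$.
\item[(d)] The vectors $\xi(F)\Omega$ span every $D_\tau$. For fixed $n$, the vector valued functions $F\mapsto\xi(F)\Omega$ span a space of dimension at most $\dim\HH_0\,(\dim V)^n$.
\end{itemize}

Let $\EE^n$ be $X^n$ modulo those $\xi$ for which $\xi(F)=0$ for all $F$. Thus $\EE^1=X$. By (RS) and (d), an element of $\EE^n$ is determined by its values on mutually spacelike test functions. Hence (a) defines an action of the permutation group $S_n$ on $\EE^n$, by
\[
(\pi\xi)(\pi F)=\xi(F)\quad\text{for mutually spacelike }f_1,\dots,f_n.
\]
Let $\beta_{nm}$ move the first $n$ legs past the last $m$. Then $\xi(F\ot F')=(\beta_{nm}\xi)(F'\ot F)$ whenever $F$ is spacelike to $F'$.

We can also contract any $n$ neighbouring legs with $w_F$. This is well defined on $\EE$, since it is a weak limit of operators. Sending $F$ to infinity in the last identity gives
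\[
w_F\ot1_m=(1_m\ot w_F)\beta_{nm},
\]
where $1_m$ is the identity on $m$ legs. Operations on disjoint groups of legs commute. Thus permutations and contractions obey the rules of a symmetric tensor category. A composite of them depends only on the destination of each input leg, which is either an output position or a slot of a contraction. We call this the \emph{diagram rule}. In particular, every linear combination $T:\EE^n\to\EE^{n'}$ of such composites obeys
\begin{equation}
(1_m\ot T)\,\beta_{nm}=\beta_{n'm}\,(T\ot1_m). \label{nat}
\end{equation}

\subsection{Absence of Null Fields}

By (c) we can choose finitely many $f_j$ such that the maps $w_{\bar f_j\ot f_j}$ span all the $w_{\bar f\ot f}$. Put
\[
\varepsilon=\sum_jw_{\bar f_j\ot f_j},\qquad \langle\chi,\chi'\rangle=\varepsilon(\chi^*\ot\chi').
\]
This form is positive semidefinite, since $w_{\bar f\ot f}(\chi^*\ot\chi)=\lim_\ell\|\chi(f^\ell)\eta\|^2$ for a unit vector $\eta$. Call $\chi$ \emph{null} if $\langle\chi,\chi\rangle=0$. A null field has $w_{\bar f\ot f}(\chi^*\ot\chi)=0$ for every $f$. If it starts at $o$, it therefore annihilates $\Omega$.

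We claim that \emph{every null field is zero}. The usual proof of the separating property would move the field to the right until it meets the vacuum. That proof is not available, because we do not yet know that this exchange preserves nullity. Instead we use a form of Cramer's rule, suggested by the role of Schur functors in Deligne's work \cite{deligne}.

Let $\varepsilon_n$ contract $2n$ legs with $n$ nested copies of $\varepsilon$. Then $\langle\xi,\xi'\rangle=\varepsilon_n(\xi^*\ot\xi')$ is the tensor product form on $X^n$. It descends to $\EE^n$, where it is invariant under $S_n$ by the diagram rule.

Let $\overline X_n$ be the space of elements of $\EE^n$ starting at $o$, modulo null vectors. If $\xi(F)\Omega=0$ for all $F$, then $\xi$ is null, because $\langle\xi,\xi\rangle$ is a sum of iterated limits of the numbers $\langle\Omega,\xi^*(F')\xi(F)\Omega\rangle$. So (d) gives
\[
\dim\overline X_n\le\dim\HH_0\,(\dim V)^n .
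\]
Since $n!$ grows faster than any exponential, there is a smallest $n=r+1$ for which the group algebra $\mathbb C[S_n]$ acts unfaithfully on $\overline X_n$.

Choose $Y\ne0$ in the kernel. After multiplying by a permutation, we may assume that $Y$ contains the identity with nonzero coefficient. Let $Y_0\in\mathbb C[S_r]$ be the part of $Y$ that fixes the last leg. Then $Y_0\ne0$, so $Y_0$ acts nontrivially on $\overline X_r$ by minimality. Define
\[
B=(\varepsilon_r\ot1)(1_r\ot Y):\EE^{2r+1}\to X,\qquad
\delta=\varepsilon_r(1_r\ot Y_0):\EE^{2r}\to X^0 .
\]
The claim follows from three facts.

\emph{First, $B=0$.} Let $\zeta$ have $r$ legs, and let $\gamma$ have $r+1$ legs and start at $o$. Since $Y\gamma$ is null, the Cauchy--Schwarz inequality gives, for every $\chi$,
\[
\langle\chi,B(\zeta\ot\gamma)\rangle=\varepsilon_{r+1}(\chi^*\ot\zeta\ot Y\gamma)=0 .
\]
Thus $B(\omega)(f)\Omega=0$ whenever $\omega$ starts at $o$. Now take any $\omega$, any $\xi$ starting at $o$, and $f$ spacelike to $F$. Equation (\ref{nat}) gives
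\[
B(\omega)(f)\,\xi(F)\Omega=\sum\xi'(F)\,B(\omega')(f)\Omega=0 .
\]
By (RS) and (d), $B(\omega)=0$.

\emph{Second, $\delta$ is nonzero on $\EE^{2r}_{\tau\tau}$ for every $\tau$.} Choose $\gamma$ starting at $o$ such that $Y_0\gamma$ is not null, and put $\omega=(Y_0\gamma)^*\ot\gamma$. Then $\delta(\omega)=\langle Y_0\gamma,Y_0\gamma\rangle>0$. By (d) there is a nonzero $\xi\in\EE^m_{\tau o}$ for some $m$, and (\ref{nat}) gives
\[
0\ne\delta(\omega)\,\xi=(\delta\ot1_m)\,\beta_{m,2r}(\xi\ot\omega).
\]
The right side involves $\delta$ only on $\EE^{2r}_{\tau\tau}$.

\emph{Third, $B(\omega\ot\chi)=\delta(\omega)\chi$ for null $\chi\in X_{\tau\sigma}$ and $\omega\in\EE^{2r}_{\tau\tau}$.} The part $Y_0$ of $Y$ gives the right side. In every other term, the last leg ends in the right slot of one copy of $\varepsilon$. By the diagram rule we may evaluate such a term by first permuting the legs of $\omega$, so that the partner leg stands next to $\chi$, and then contracting this pair. The result is zero, since $\varepsilon(\chi'\ot\chi)=\langle\chi'^*,\chi\rangle=0$ for every $\chi'$.

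Together these facts give $\chi=0$. So the form on $X^n$ is positive definite. As it descends to $\EE^n$, we conclude that $\EE^n=X^n$, and $S_n$ acts unitarily on $X^n$.

\subsection{The Internal Symmetry Group}

Call a label preserving linear map $T:X^n\to X^{n'}$ \emph{natural} if it obeys (\ref{nat}). Permutations and contractions are natural. So are composites and tensor products of natural maps, and also their adjoints, because $\beta$ is unitary. Let $\CC$ be the category of the $X^n$ and the natural maps, with finite direct sums and ranges of natural projections adjoined. The maps $\beta$ make it a symmetric tensor $*$-category.

A natural map is determined by its restriction to the elements starting at $o$. Indeed, if this restriction of $T$ vanishes, so does that of $1_m\ot T$. By (\ref{nat}) so does that of $T\ot1_m$, and every label is reached from $o$ by (d). Restriction thus embeds $\CC$ faithfully in the category of finite dimensional Hilbert spaces. Hence $\CC$ is a $C^*$-category with finite dimensional morphism spaces, and $\End(X^0)=\mathbb C$.

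At the label $\sigma$ we have $\varepsilon^\dagger=\sum\chi\ot\chi^*$, summed over orthonormal bases of the finitely many nonzero $X_{\sigma\tau}$. It follows that
\begin{equation}
(1\ot\varepsilon)(\varepsilon^\dagger\ot1)=1=(\varepsilon\ot1)(1\ot\varepsilon^\dagger). \label{zig}
\end{equation}
So $X$ is its own conjugate, and every object of $\CC$ has a conjugate.

We now use the duality theorem of Doplicher and Roberts \cite{dr89}; see also the appendix of \cite{hm}. \emph{A symmetric tensor $C^*$-category with conjugates, direct sums, subobjects and $\End(1)=\mathbb C$ is equivalent, as a symmetric tensor $*$-category, to the category of finite dimensional unitary representations of a compact group $G$. The symmetry of the latter is the flip, graded by a central element $k\in G$ with $k^2=1$.}

Let $\Phi$ be this equivalence for $\CC$, and put $E=\Phi(X)$. We identify $\Phi(X^n)$ with $E^{\ot n}$. Define an antilinear map on $E$ by $\Phi(\varepsilon)(e^*\ot e')=\langle e,e'\rangle$. By (\ref{zig}) this is well defined and $e^{**}=e$. It commutes with $G$.

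We must still show that the twist does not mix spin with the internal symmetry, that is, that $S(A)$ belongs to the finite dimensional $C^*$-algebra $\mathcal A=\End_\CC(X)$. Covariance gives
\begin{equation}
[S(A)\ot S(A),\beta_{11}]=0,\qquad w_{F_A}\,S(A)^{\ot n}=w_F . \label{cov}
\end{equation}
By the first identity, conjugation by $S(A)$ preserves $\mathcal A$. By the second, the map $\varepsilon(S(A)\ot S(A))=\varepsilon(1\ot S(A)^\dagger S(A))$ is natural. Then (\ref{zig}) shows that $S(A)^\dagger S(A)\in\mathcal A$.

So each Lorentz generator $h$ on $X$ satisfies $[h,\mathcal A]\subset\mathcal A$ and $h+h^\dagger\in\mathcal A$. Derivations of $\mathcal A$ are inner. We can therefore write $h=h_0+h_1$ uniquely, with $h_0\in\mathcal A$ traceless in each simple summand and $h_1$ commuting with $\mathcal A$. Both parts are representations of the real Lie algebra $sl(2,\mathbb C)$. The operator $h_1+h_1^\dagger$ lies in $\mathcal A$, so it commutes with every $h_1'$, and $[h_1,h_1']$ is antihermitian. Commutators span $sl(2,\mathbb C)$, so $h_1$ is antihermitian on each finite dimensional space $X_{\tau\sigma}$. Such a representation of $sl(2,\mathbb C)$ is zero. Hence $S(A)\in\mathcal A$.

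Thus $\Phi(S(A))$ is a Lorentz representation on $E$ commuting with $G$. It also commutes with $*$, since this property is expressed by the identity $\varepsilon(S(A)\ot1)=\varepsilon(1\ot S(A)^\dagger)$ in $\CC$.

\subsection{The Untwisted Fields}

Define $G$ invariant functionals on $E^{\ot n}$ by
\begin{equation}
W_F=\Phi(w_F). \label{W}
\end{equation}
We check that they are the Wightman functions of a Bose--Fermi theory.

Since $w_F$ is determined by its restriction at $o$, each component of $W_F$ is a fixed linear combination of finitely many distributions $\langle\Omega,\xi(F)\Omega\rangle$. This gives temperedness, translation invariance and the spectrum condition. Lorentz covariance follows by applying $\Phi$ to (\ref{cov}). By (C), $w_{F\ot F'^\ell}\to w_F\ot w_{F'}$ at $o$, which gives the cluster property.

If $\pi$ exchanges two neighbouring, spacelike separated test functions, then $w_F=w_{\pi F}\,\pi$. Since $\Phi(\pi)$ is the graded flip, the $W_F$ obey normal commutation relations, with the fermions in the subspace $k=-1$.

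For positivity, take $F,F'$ with $n,n'$ factors and define the natural map
\[
T_{FF'}=(1_n\ot w_{F^*\ot F'})(\varepsilon_n^\dagger\ot1_{n'}):X^{n'}\to X^n .
\]
By (\ref{zig}), $\varepsilon_n(1_n\ot T_{FF'})=w_{F^*\ot F'}$. Evaluating this identity on $\xi,\xi'$ starting at $o$, and evaluating its image under $\Phi$ on $e\in E^{\ot n}$, $e'\in E^{\ot n'}$, gives
\begin{equation}
\langle\xi,T_{FF'}\xi'\rangle=\langle\xi(F)\Omega,\xi'(F')\Omega\rangle,\qquad
\langle e,\Phi(T_{FF'})e'\rangle=W_{F^*\ot F'}(e^*\ot e'). \label{gram}
\end{equation}
The first equation shows that every finite matrix $(T_{F_iF_j})$ is a positive morphism of $\CC$. The functor $\Phi$ preserves positivity, so the second gives Wightman positivity and hermiticity.

The reconstruction theorem \cite{sw} now yields Bose--Fermi fields $\phi(e,x)$ on a space $\KK$ with unique vacuum. The group $G$ is an unbroken symmetry commuting with the Poincar\'e group.

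\subsection{Dressing Transformations}

For each $\rho$ choose an object $X_\rho$ of $\CC$ with $\Phi(X_\rho)\cong E_\rho$. For $a\in\Hom_\CC(X_\rho,X^n)$, let $[a,F]\in\KK_\rho=\Hom_G(E_\rho,\KK)$ be the map $e\mapsto\phi(\Phi(a)e,F)\Omega_\KK$. These vectors span a dense subspace of $\KK_\rho$. Consider the assignment
\begin{equation}
[a,F]\ot y\longmapsto(ay)(F)\Omega,\qquad y\in(X_\rho)_{\tau o}. \label{iso}
\end{equation}
By Schur's lemma, $a^\dagger T_{FF'}a'$ vanishes for different $\rho$ and is a scalar for equal $\rho$. By (\ref{gram}), the scalar products on both sides of (\ref{iso}) equal this scalar times $\langle y,y'\rangle$. So (\ref{iso}) is a well defined isometry.

It maps onto $L$, by (d) and because the identity of $X^n$ is a finite sum of terms $aa^\dagger$. It intertwines the Poincar\'e representations, since on both sides a Lorentz transformation replaces $(a,F)$ by $(S(A)^{\ot n}a,F_A)$. Restoring the factors $M_\tau$, we get the first two parts of (\ref{main}) with
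\[
N_\rho=\bigoplus_\tau(X_\rho)_{\tau o}\ot M_\tau .
\]
This space is finite dimensional. It is nonzero because restriction at $o$ is faithful, and $N_1=M_o$.

Finally, decompose $X\ot X_\rho$ using orthogonal isometries $b_\alpha:X_{\rho'}\to X\ot X_\rho$ with $\sum b_\alpha b_\alpha^\dagger=1$. Inserting this sum gives
\begin{align*}
\phi(e,f)\big([a,F]\ot e'\big)&=\sum_{\rho',\alpha}[(1\ot a)b_\alpha,f\ot F]\ot\Phi(b_\alpha)^\dagger(e\ot e'),\\
\chi(f)\big([a,F]\ot y\big)&=\sum_{\rho',\alpha}[(1\ot a)b_\alpha,f\ot F]\ot b_\alpha^\dagger(\chi\ot y).
\end{align*}
The first line is (\ref{WE}), with $\phi^\alpha_{\rho'\rho}(f)[a,F]=[(1\ot a)b_\alpha,f\ot F]$. The second line contains the same operators, multiplied by constant matrices. Each block of $\psi(v,f)$ is a finite sum of terms $\chi(f)\ot J$ with constant $J$. This gives the last part of (\ref{main}) and proves Theorem 2.

\medskip
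When $\dim N_\rho=\dim E_\rho\,\dim\HH_0$ for all $\rho$, the result takes a familiar form. Identify $N_\rho$ with $E_\rho\ot\HH_0$. The Clebsch--Gordan maps together form a unitary from $E\ot E_\rho$ to $\bigoplus_{\rho',\alpha}E_{\rho'}$. Composing its inverse with the $\Gamma^\alpha_{\rho'\rho}(v)$ gives, in a basis $e_i$ of $E$,
\[
\psi(v,x)=\sum_i\phi(e_i,x)\,\kappa_i(v),\qquad
\kappa_i(v)\in\prod_\rho\End(E_\rho\ot\HH_0).
\]
This is the dressing of \cite{sv}, with matrix valued functions of the charges in place of phases.

In general the multiplicities do change, so Theorem 2 cannot be strengthened to this form. Let $\phi$ be a free neutral scalar, and let $P_\pm$ project onto the spaces $\KK_\pm$ of even and odd particle number. On $\KK_+\oplus(\KK_-\ot\mathbb C^m)$ put $\psi_i=\phi P_+\ot|i\rangle$. At spacelike separation, every product of two of the fields $\psi_i,\psi_i^\dagger$ is symmetric in its two positions. So (W1)--(W4) hold, with $R=1$ and a unique vacuum. There are $m$ one-particle states for each momentum, but only one two-particle state for each pair of momenta.

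\subsection{$S$-matrix Elements}

Suppose that the mass shells are isolated, so that Haag--Ruelle theory \cite{jost} applies to $\phi$. Along a Haag--Ruelle family of tempered test functions $F$, the vectors $[a,F]$ have incoming and outgoing limits. The $S$-operator of $\phi$ maps one limit to the other. It commutes with $G$, so it has the form $\bigoplus_\rho S_\rho\ot1_{E_\rho}$.

By (\ref{iso}), each twisted vector $\psi(t,F)\Omega'$ is a finite sum $\sum[a,F]\ot n$, with $a$ and $n\in N_\rho$ independent of $F$. By (\ref{lift}), each $[a,F]\ot n$ is in turn a finite sum of twisted vectors, with coefficients independent of $F$. These identities extend to tempered $F$ by continuity. Hence the twisted scattering states exist, and
\begin{equation}
S_{\rm twisted}=\bigoplus_\rho S_\rho\ot1_{N_\rho}.
\end{equation}
The twisted theory is asymptotically complete if and only if the untwisted one is.

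This extends the equality found in \cite{sv} to every interaction and every twist allowed by our axioms, without perturbation theory. The operators $U_\rho$ and $S_\rho$ belong to an ordinary theory. They obey every restriction proved for such theories, including those of Coleman and Mandula whenever their hypotheses hold for $\phi$. Twisting therefore produces no new masses, spins or reduced amplitudes.

\section{Causality of Generic Twisted Theories}

Although the twisted fields do not commute at spacelike separation, every theory covered by Theorem 2 has causal observables. Let $O$ be a $G$ invariant polynomial in $\phi$, localized in a bounded region. It has the form $\bigoplus_\rho O_\rho\ot1$ on $\KK$, and so defines
\[
\widehat O=\bigoplus_\rho O_\rho\ot1_{N_\rho}
\]
on $\HH$. Since $k\in G$, the operator $O$ is bosonic and commutes with $\phi$ at spacelike separation. The $C^\alpha_{\rho'\rho}$ are linearly independent, so $O_{\rho'}\phi^\alpha_{\rho'\rho}(f)=\phi^\alpha_{\rho'\rho}(f)O_\rho$ for spacelike $f$. Thus \emph{$\widehat O$ commutes with all twisted fields at spacelike separation}. These operators also commute with each other at spacelike separation, and they generate the whole neutral sector $\KK_1\ot N_1$ from $\HH_0$.

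Conversely, \emph{every localized polynomial $O'$ in the twisted fields that commutes with all of them at spacelike separation equals some $\widehat O$}. Such an $O'$ commutes with $\ZZ$. Hence $O'=\bigoplus_\sigma O'_\sigma\ot1$, and it commutes with the reduced fields at spacelike separation. By (b), the translates of $O'^\dagger\xi(F)$ converge to a scalar. The resulting functional of $\xi$ is natural, because $O'^\dagger$ is exchanged trivially. It is therefore annihilated by composition with any $a\in\Hom_\CC(X_\rho,X^n)$ for $\rho\neq1$. At the label $o$ this says
\[
\langle O'_o\Omega,(ay)(F)\Omega\rangle=0\qquad(\rho\ne1),
\]
so $O'_o\Omega\in\KK_1$.

Now $O'_o\Omega$ is a finite sum of vectors $\xi(F)\Omega$, with each $F$ supported in the localization region of $O'$. Projecting these onto $\KK_1$ gives $O'_o\Omega=\sum[a,F]$ with $a\in\Hom_\CC(X^0,X^n)$. This equals $O\Omega_\KK$ for the invariant polynomial $O=\sum\phi(\Phi(a),F)$. The difference $O'-\widehat O$ annihilates $\HH_0$ and commutes with the spacelike separated fields. It vanishes by (RS).

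\section{Conclusions}

We have shown that twisted statistics with a constant exchange matrix always comes from an internal symmetry, provided the vacuum space is finite dimensional. The fields determine a compact group and an ordinary Bose--Fermi theory. The twist changes only the Clebsch--Gordan matrices and the finite multiplicities of the charge sectors. The causal observables and the reduced $S$-matrix are those of the ordinary theory, so within our axioms such twists give no way around the Coleman--Mandula theorem.

For the twists of \cite{sv} we also described all phases with broken symmetry. The vacuum space carries an irreducible representation of the noncommutative torus (\ref{torus}), and its dimension is given by (\ref{deg}). The vacuum is unique exactly when the twist is trivial on the broken charges.

These are structure theorems, and they do not construct an interacting model in four dimensions. They assume finitely many fields and a constant $R$, so momentum dependent twists such as those of the Moyal plane are not covered. We have also not treated a nondiagonal $R$ together with an infinite dimensional vacuum space.

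\end{document}
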